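# A short proof of the compactness of weak square at singulars of uncountable cofinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine proved that if $\kappa$ is a singular strong limit of uncountable cofinality, $\square^*_\delta$ holds on a stationary set $S\subseteq\kappa$, and $\prod_{\delta\in S}\delta^+$ carries a good scale, then $\square^*_\kappa$ holds. We give a short self-contained proof, which applies Fodor's lemma once and uses no continuity of the scale. The proof needs only exact upper bounds rather than good points. As a consequence, the scale hypothesis can be dropped when the nonstationary ideal on $S$ is saturated.

## 1. Introduction

We give a new proof of the following theorem.

**Theorem 1** (Levine [5, Theorem 1.1]). *Let $\kappa$ be a singular strong limit cardinal of cofinality $\lambda>\omega$. Suppose that $S\subseteq\kappa$ is stationary, $\square^*_\delta$ holds for all $\delta\in S$, and $\prod_{\delta\in S}\delta^+$ carries a good scale. Then $\square^*_\kappa$ holds.*

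**Previous work.** Cummings, Foreman and Magidor [2] showed that $\square_{\aleph_n}$ can hold for all $n<\omega$ while $\square_{\aleph_\omega}$ fails. In [3] they showed that these squares nevertheless yield a weaker square-like object on the good points of a scale. Levine and Mildenberger [6] obtained a model in which every $\square_{\aleph_n}$ holds and all scales on $\aleph_\omega$ are good, but $\square^*_{\aleph_\omega}$ fails. Theorem 1 is a partial answer to Golshani's question [4] about a Silver theorem for special Aronszajn trees.

The only proof of Theorem 1 that I know is Levine's. (He mentions an unpublished note of Rinot [7] that builds on his work; I have not seen it.) Levine first constructs a *totally continuous* scale, with separate notions of continuity at cofinalities below, equal to and above $\lambda$. He then pulls the given clubs back along this scale. Roughly, $\gamma$ enters a new club when $f_\gamma(\delta)$ is eventually a limit point of the given club at $\delta$, with a separate rule for $\operatorname{cf}\gamma=\lambda$. Five lemmas, several with cases according to cofinality, then verify closure, unboundedness, coherence, order type and width.

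**What is new.** We make two changes.

1. We ask whether the club at $\delta$ *meets the intervals* $[f_\eta(\delta),f_\gamma(\delta))$ for $\eta<\gamma$, rather than whether it contains $f_\gamma(\delta)$. The resulting set of $\gamma$ is closed for any increasing sequence of functions. This removes the construction of a continuous scale and all case distinctions on $\operatorname{cf}\gamma$.
2. We never identify the initial segments of the new clubs. We only *cover* them by few small sets. This one step replaces the coherence, order-type and width arguments. It also removes the need to arrange that the clubs at $\delta$ have order type less than $\delta$.

The proof gives a more general statement, Theorem 4. Section 4 draws two consequences and is not needed for Theorem 1.

Transferring clubs along a scale is the idea of [3] and [5]. Counting with Fodor's lemma is used in [5] and goes back to the elementary proof of Silver's theorem [1]. Passing from covers to initial segments at a strong limit is familiar from Shelah's theory of approachability; see [8].

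## 2. Definitions and two standard observations

For an infinite cardinal $\delta$, the principle $\square^*_\delta$ asserts that there are families $\mathcal C_\alpha$, for limit $\alpha<\delta^+$, such that:

- $1\le|\mathcal C_\alpha|\le\delta$;
- each $C\in\mathcal C_\alpha$ is a club in $\alpha$ of order type at most $\delta$;
- if $\beta<\alpha$ is a limit point of $C\in\mathcal C_\alpha$, then $C\cap\beta\in\mathcal C_\beta$.

We use the usual reformulation with one club at each ordinal. Call a sequence $\langle C_\alpha:\alpha<\delta^+\text{ limit}\rangle$ of clubs $C_\alpha\subseteq\alpha$ **thin** if, for every $\beta<\delta^+$, the family
$$\{C_\alpha\cap\beta:\ \beta<\alpha<\delta^+,\ \alpha\text{ limit}\}$$
consists of at most $\delta$ sets, each of size less than $\delta$.

**Lemma 2.** *$\square^*_\delta$ holds if and only if there is a thin sequence on $\delta^+$.*

*Proof.* Given $\square^*_\delta$, choose $C_\alpha\in\mathcal C_\alpha$. For $\beta<\alpha$, the set $C_\alpha\cap\beta$ is a proper initial segment of $C_\alpha$, so it has size less than $\delta$. If it is infinite, let $\eta$ be the largest limit point of $C_\alpha$ with $\eta\le\beta$. Then $C_\alpha\cap\beta$ is the union of a member of $\mathcal C_\eta$ and a finite subset of $\beta$. So for fixed $\beta$ there are at most $\delta$ possibilities.

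Conversely, the clubs of a thin sequence have order type at most $\delta$, since their proper initial segments have size less than $\delta$. The families $\mathcal C_\beta=\{C_\alpha\cap\beta:\alpha\ge\beta,\ \sup(C_\alpha\cap\beta)=\beta\}$ witness $\square^*_\delta$. ∎

**Standing conventions.** From now on $\kappa$ is a singular strong limit of cofinality $\lambda>\omega$, and $S\subseteq\kappa$ is stationary. Fix a continuous increasing sequence $\langle\kappa_i:i<\lambda\rangle$ of infinite cardinals cofinal in $\kappa$. After intersecting with a club, we assume that $S\subseteq\{\kappa_i:i\text{ limit}\}$. Thus $|S|=\lambda$, and Fodor's lemma on $\lambda$ takes the following form:

> If $r(\delta)<\delta$ for all $\delta$ in a stationary set $T\subseteq S$, then $r$ is bounded below $\kappa$ on a stationary subset of $T$.

"Almost all" and "a.e." mean "outside a nonstationary set".

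A **scale** is a sequence $\vec f=\langle f_\alpha:\alpha<\kappa^+\rangle$ that is increasing and cofinal in $\prod_{\delta\in S}\delta^+$ under eventual domination. A point $\alpha$ is **good** if there is a cofinal $A\subseteq\alpha$ of order type $\operatorname{cf}\alpha$ such that $\langle f_\gamma(\delta):\gamma\in A\rangle$ is strictly increasing for all sufficiently large $\delta\in S$. The scale is **good** if all points of cofinality greater than $\lambda$ in some club of $\kappa^+$ are good. These properties survive the shrinking of $S$ above.

We need less than this. Call $\vec f$ **a.e. increasing** if $f_\eta<f_\gamma$ a.e. whenever $\eta<\gamma$. Call a limit ordinal $\alpha<\kappa^+$ **exact** for $\vec f$ if there are a stationary $S_\alpha\subseteq S$ and a function $h\in\prod_{\delta\in S_\alpha}\delta^+$, whose values are nonzero limit ordinals, such that:

- **(E1)** for every $\gamma<\alpha$, $f_\gamma<h$ a.e. on $S_\alpha$;
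- **(E2)** for every $g\in\prod_{\delta\in S_\alpha}h(\delta)$, there is $\gamma<\alpha$ with $g<f_\gamma$ a.e. on $S_\alpha$.

**Lemma 3.** *Every good point $\alpha$ of a scale with $\operatorname{cf}\alpha>\lambda$ is exact.*

*Proof.* Let $A$ witness goodness. Since $\kappa$ is singular, $|A|<\kappa$. Let $S_\alpha$ be a final segment of $S$ on which $\delta\ge|A|$ and $\langle f_\gamma(\delta):\gamma\in A\rangle$ is strictly increasing. For $\delta\in S_\alpha$, put $h(\delta)=\sup_{\gamma\in A}f_\gamma(\delta)$. This is a limit ordinal below $\delta^+$, and (E1) holds.

Given $g$ as in (E2), choose $\gamma_\delta\in A$ with $g(\delta)<f_{\gamma_\delta}(\delta)$. Since $\operatorname{cf}\alpha>|S|$, some $\gamma\in A$ lies above every $\gamma_\delta$. Then $g<f_\gamma$ on $S_\alpha$. ∎

## 3. The proof

By Lemma 3, the following theorem implies Theorem 1.

**Theorem 4.** *Let $\kappa,\lambda,S$ be as in the standing conventions, and suppose that $\square^*_\delta$ holds for all $\delta\in S$. Let $\langle f_\alpha:\alpha<\kappa^+\rangle$ be a.e. increasing in $\prod_{\delta\in S}\delta^+$. Suppose that all points of cofinality greater than $\lambda$ in some club $E\subseteq\kappa^+$ are exact. Then $\square^*_\kappa$ holds.*

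*Proof.* Let $e$ be the increasing enumeration of $E$. For limit $\alpha$, the set $e[\alpha]$ is cofinal in $e(\alpha)$. So, replacing $f_\alpha$ by $f_{e(\alpha)}$, we may assume that every $\alpha<\kappa^+$ of cofinality greater than $\lambda$ is exact. For each $\delta\in S$, fix a thin sequence $\langle C^\delta_\xi:\xi<\delta^+\text{ limit}\rangle$. We construct a thin sequence on $\kappa^+$.

Let $x=\langle x_\delta:\delta\in T\rangle$ be a sequence of sets of ordinals, with $T\subseteq S$ stationary. For $\eta<\gamma<\kappa^+$, write
$$\eta\prec_x\gamma\iff x_\delta\cap[f_\eta(\delta),f_\gamma(\delta))\ne\emptyset\ \text{ for almost all }\delta\in T,$$
and put
$$J(x)=\{\gamma<\kappa^+:\ \eta\prec_x\gamma\text{ for all }\eta<\gamma\}.$$
Since $\vec f$ is a.e. increasing,
$$\eta'\le\eta\prec_x\gamma\le\gamma'\quad\text{implies}\quad\eta'\prec_x\gamma'.\tag{1}$$
In particular, $J(x)$ is closed. Also, the definition of $J(x)$ makes the map $\gamma\mapsto\langle x_\delta\cap f_\gamma(\delta):\delta\in T\rangle$ injective on $J(x)$. Hence
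$$|J(x)|\le\prod_{\delta\in T}2^{|x_\delta|}.\tag{2}$$

**The clubs.** Let $\alpha<\kappa^+$ be a limit ordinal. If $\operatorname{cf}\alpha\le\lambda$, let $C_\alpha$ be any club in $\alpha$ of order type $\operatorname{cf}\alpha$. If $\operatorname{cf}\alpha>\lambda$, fix $S_\alpha$ and $h_\alpha$ witnessing exactness, and put
$$c^\alpha=\langle C^\delta_{h_\alpha(\delta)}:\delta\in S_\alpha\rangle,\qquad C_\alpha=J(c^\alpha)\cap\alpha.$$

This set is closed in $\alpha$. To see that it is unbounded, let $\gamma_0<\alpha$. By (E1), we can choose $g(\delta)\in c^\alpha_\delta$ for $\delta\in S_\alpha$ so that $f_{\gamma_0}\le g$ a.e. By (E2), there is $\gamma_1\in(\gamma_0,\alpha)$ with $g<f_{\gamma_1}$ a.e. on $S_\alpha$. Thus $\gamma_0\prec_{c^\alpha}\gamma_1$. Repeating this gives
$$\gamma_0\prec_{c^\alpha}\gamma_1\prec_{c^\alpha}\gamma_2\prec_{c^\alpha}\cdots$$
below $\alpha$. The supremum is less than $\alpha$, and it belongs to $J(c^\alpha)$ by (1).

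**Thinness.** Fix $\beta<\kappa^+$. If $\alpha>\beta$ and $\operatorname{cf}\alpha\le\lambda$, then $|C_\alpha\cap\beta|<\lambda$. There are at most $\kappa^{<\lambda}=\kappa$ such subsets of $\beta$, since $\kappa$ is a strong limit of cofinality $\lambda$. It remains to treat $\operatorname{cf}\alpha>\lambda$.

For each $\delta\in S$, use thinness at $\delta$ to enumerate, possibly with repetitions,
$$\{C^\delta_\xi\cap f_\beta(\delta):\ f_\beta(\delta)<\xi<\delta^+,\ \xi\text{ limit}\}=\{p_{\delta,\nu}:\nu<\delta\}.$$
Call a sequence $x=\langle p_{\delta,\nu(\delta)}:\delta\in T\rangle$ **small** if $T\subseteq S$ is stationary and some infinite cardinal $\mu<\kappa$ bounds both $\nu(\delta)$ and $|p_{\delta,\nu(\delta)}|$ for all $\delta\in T$.

For each $\mu$ there are at most $2^\lambda\cdot\mu^\lambda<\kappa$ such sequences, so there are at most $\kappa$ small sequences in all. By (2), each of them satisfies $|J(x)|\le 2^{\mu\cdot\lambda}<\kappa$. Since $\kappa$ is a strong limit, the family
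$$\mathcal P=\{Y:\ Y\subseteq J(x)\text{ for some small }x\}$$
consists of at most $\kappa$ sets, each of size less than $\kappa$.

Now let $\alpha>\beta$ have cofinality greater than $\lambda$. We show that $C_\alpha\cap\beta\in\mathcal P$. For almost all $\delta\in S_\alpha$ we have $f_\beta(\delta)<h_\alpha(\delta)$. For these $\delta$, the set
$$x_\delta=c^\alpha_\delta\cap f_\beta(\delta)$$
equals $p_{\delta,\nu(\delta)}$ for some $\nu(\delta)<\delta$, and it has size less than $\delta$. Apply Fodor's lemma to $\delta\mapsto\max\{\nu(\delta),|x_\delta|\}$ to get a stationary $T\subseteq S_\alpha$ such that $x=\langle x_\delta:\delta\in T\rangle$ is small.

Suppose that $\gamma\in C_\alpha\cap\beta$ and $\eta<\gamma$. For almost all $\delta\in T$, the interval $[f_\eta(\delta),f_\gamma(\delta))$ meets $c^\alpha_\delta$ and lies below $f_\beta(\delta)$, so it meets $x_\delta$. Hence $\gamma\in J(x)$. Therefore $C_\alpha\cap\beta\subseteq J(x)$, as required.

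So $\langle C_\alpha:\alpha<\kappa^+\text{ limit}\rangle$ is thin, and $\square^*_\kappa$ holds by Lemma 2. ∎

This completes the proof of Theorem 1.

*Remark.* Levine states his theorem for strong limit $\kappa$, but remarks in the proof that it is enough to have $\tau^\lambda<\kappa$ for all $\tau<\kappa$. I make no claim under that weaker assumption. The bound on $|\mathcal P|$ counts all subsets of a set of size less than $\kappa$, as does the width argument in [5] as written.

## 4. Two consequences

Exactness is often automatic, so Theorem 4 lets us weaken or drop the scale hypothesis. Say that $S$ is **saturated** if there is no family of $\lambda^+$ stationary subsets of $S$ with pairwise nonstationary intersections. The arguments for the next lemma are standard, and part (a) is Shelah's. We include them for completeness.

**Lemma 5.** *Let $\vec f$ be a.e. increasing in $\prod_{\delta\in S}\delta^+$, and let $\alpha<\kappa^+$ have cofinality greater than $\lambda$. Then $\alpha$ is exact if either (a) $\operatorname{cf}\alpha>2^\lambda$, or (b) $S$ is saturated.*

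*Proof.* Call an ordinal-valued function $h$ a *bound on $T$* if $f_\gamma<h$ a.e. on $T$ for every $\gamma<\alpha$. It suffices to find a stationary $T\subseteq S$ and a bound $h$ on $T$ such that

$$\text{whenever }g<h\text{ a.e. on }T,\text{ there is }\gamma<\alpha\text{ with }g<f_\gamma\text{ a.e. on }T.\tag{3}$$

Indeed, such an $h$ is positive a.e. It cannot take successor values on a stationary set, nor exceed $f_\alpha$ on a stationary set. Otherwise we could let $g$ be $h-1$, respectively $f_\alpha$, on that set and $0$ elsewhere, contradicting (3). So $h$ witnesses exactness once a nonstationary set is discarded.

(a) For a large regular $\chi$, take $M\prec H(\chi)$ of size $2^\lambda$, closed under $\lambda$-sequences, with $S\cup\{S,\vec f,\alpha\}\subseteq M$. Then $\gamma^*=\sup(M\cap\alpha)<\alpha$. For $\delta\in S$, let $h(\delta)$ be the least ordinal of $M$ that is at least $f_{\gamma^*}(\delta)$. This exists because $\delta^+\in M$, and $h\in M$ by closure.

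For $\gamma\in M\cap\alpha$ we have $f_\gamma<h$ a.e., so by elementarity $h$ is a bound on $S$. If $g\in M$ and $g<h$ a.e., then $g<f_{\gamma^*}$ a.e., because the values of $g$ lie in $M$. By elementarity, (3) holds with $T=S$.

(b) We claim that there are a stationary $T\subseteq S$ and a bound $h$ on $T$ such that no stationary subset of $T$ carries a bound strictly below $h$.

Suppose not, and let $h_0=f_\alpha$. Given a bound $h_n$ on $S$, every stationary subset of $S$ has a stationary subset carrying a bound strictly below $h_n$. Take a maximal antichain of such sets modulo the nonstationary ideal. It has at most $\lambda$ members, so by $\lambda$-completeness we may make them disjoint. Glue their bounds together and use the value $0$ elsewhere. By maximality, the result is a bound $h_{n+1}$ on $S$ with $h_{n+1}<h_n$ a.e. Then for some $\delta$ the sequence $\langle h_n(\delta):n<\omega\rangle$ is strictly decreasing, a contradiction.

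Take $T$ and $h$ as in the claim, and let $g<h$ a.e. on $T$. The sets $B_\gamma=\{\delta\in T:f_\gamma(\delta)\le g(\delta)\}$, for $\gamma<\alpha$, decrease modulo nonstationary sets. Since $S$ is saturated and $\operatorname{cf}\alpha>\lambda$, they are eventually equal, modulo nonstationary sets, to a single set $B$. For every $\gamma<\alpha$ we then have $f_\gamma<f_{\gamma+1}\le g$ a.e. on $B$. So $g$ is a bound on $B$, and $B$ is nonstationary by the choice of $h$. This gives (3). ∎

**Corollary 6.** *Let $\kappa,\lambda,S$ be as in the standing conventions, and suppose that $\square^*_\delta$ holds for all $\delta\in S$. Then $\square^*_\kappa$ holds under either of the following assumptions.*

*(a) $\prod_{\delta\in S}\delta^+$ carries a scale for which, in some club of $\kappa^+$, all points $\alpha$ with $\lambda<\operatorname{cf}\alpha\le2^\lambda$ are good.*

*(b) $S$ is saturated.*

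*Proof.* Part (a) follows from Lemma 3, Lemma 5(a) and Theorem 4.

For (b), by Lemma 5(b) and Theorem 4 we need only an a.e. increasing sequence of length $\kappa^+$. Let $f_0=0$. For $0<\alpha<\kappa^+$, list the earlier functions as $\langle g_\nu:\nu<\kappa\rangle$, allowing repetitions, and put $f_\alpha(\delta)=\sup_{\nu<\delta}(g_\nu(\delta)+1)<\delta^+$. ∎

In particular, suppose that the nonstationary ideal on $\omega_1$ is $\aleph_2$-saturated and that $\kappa$ is a singular strong limit of cofinality $\omega_1$. If $\square^*_\delta$ holds for stationarily many $\delta<\kappa$, then $\square^*_\kappa$ holds. We do not settle whether the scale hypothesis of Theorem 1 can be dropped in ZFC alone.

## References

[1] J. E. Baumgartner and K. Prikry, *On a theorem of Silver*, Discrete Math. 14 (1976), 17–21.

[2] J. Cummings, M. Foreman and M. Magidor, *The non-compactness of square*, J. Symbolic Logic 68 (2003), 637–643.

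[3] J. Cummings, M. Foreman and M. Magidor, *Canonical structure in the universe of set theory I*, Ann. Pure Appl. Logic 129 (2004), 211–243.

[4] M. Golshani, *Analogues of Silver's theorem for tree property*, MathOverflow question 267270 (2017).

[5] M. Levine, *On compactness of weak square at singulars of uncountable cofinality*, J. Symbolic Logic, published online January 2024; arXiv:2208.09380.

[6] M. Levine and H. Mildenberger, *Good scales and non-compactness of squares*, arXiv:2412.16071.

[7] A. Rinot, *A note on the ideal $I[S;\lambda]$*, unpublished note (2022), as cited in [5].

[8] A. Sharon and M. Viale, *Some consequences of reflection on the approachability ideal*, arXiv:0804.0775.
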